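\documentclass[10pt]{article}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SW}{\widehat W}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Wasserstein stability of multigraded Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The multigraded Betti numbers of an $n$-parameter persistence module are known to be stable under signed bottleneck matchings and, for $n\le2$, under signed $1$-Wasserstein matchings. We settle the remaining cases: the signed $p$-Wasserstein dissimilarity is bounded by a constant times the $p$-presentation distance exactly when $n\le2$ or $p=\infty$. For $n\le 2$ the constant does not depend on $p$. For any number of parameters and $1<p<\infty$, we prove stability for complexes of free modules and for free modules, with constants linear in $n$. The main tool is a multiscale version of Bjerkevik's rank argument for Hall's condition.
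\end{abstract}

\section{Introduction}

Persistent homology turns a filtered space into a barcode, and it is useful because a small change in the filtration causes only a small change in the barcode. In its classical form this statement concerns the bottleneck distance, which records the largest displacement of a bar. Applications in statistics and machine learning often call for the finer \emph{$p$-Wasserstein distances}, which take the $\ell^p$-norm of all the displacements. For filtrations with one parameter, these are stable too \cite{CEHM,ST}.

With $n\ge2$ parameters, a persistence module has no barcode in general; see \cite{BBS} for a survey. A common substitute is given by the \emph{multigraded Betti numbers}, the points of $\R^n$ at which the generators of a minimal free resolution appear. Oudot and Scoccola \cite{OS} compare the Betti numbers of two modules by \emph{signed} matchings, in which a point is matched either to a point of the other module in a degree of the same parity, or to a point of its own module in a degree of the opposite parity. We write $\SW_p$ for the least $\ell^p$-cost of such a matching. The corresponding distance between the modules themselves is the \emph{$p$-presentation distance} $d_I^p$ of Bjerkevik and Lesnick \cite{BL}, which is the interleaving distance for $p=\infty$. The stability problem is to decide for which $n$ and $p$ there is a constant $K$ such that
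\begin{equation}\label{problem}
\SW_p(M,N)\le K\,d_I^p(M,N)
\end{equation}
for all finitely presented $n$-parameter modules $M$ and $N$.

Oudot and Scoccola proved \eqref{problem} for $p=\infty$ and all $n$, and for $p=1$ and $n\le2$. The case $n=1$ follows from the one-parameter theory in \cite{BL}. Later work has studied bottleneck-type matchings of other resolutions \cite{BOOS,AP} and $1$-Wasserstein distances between signed measures \cite{LSCBO}. We know of no earlier result on \eqref{problem} with $n\ge2$ and $1<p<\infty$. Theorem~\ref{two} and Example~\ref{three}, together with the case $p=\infty$, give a complete answer:

\begin{theorem*}
Let $n\ge1$ and $1\le p\le\infty$. Inequality \eqref{problem} holds for some $K$ if and only if $n\le2$ or $p=\infty$. For $n\le2$ it holds with $K=512$ for every $p$.
\end{theorem*}

The failure for $n\ge3$ has a simple cause: moving one relation can move arbitrarily many higher syzygies. It disappears if all the generators of a resolution are charged for their movement. Let $d^p$ be the resulting distance on complexes of free modules. Our most general result is Theorem~\ref{main}:

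\begin{theorem*}
Let $1<p<\infty$. There is a constant $K_p=O(p/(p-1))$ such that $\SW_p(C,D)\le K_p\,n\,d^p(C,D)$ for all $n$ and all bounded complexes $C$ and $D$ of finitely generated free $n$-parameter modules.
\end{theorem*}

This theorem already gives \eqref{problem} for $n=2$ and $1<p<\infty$. An additional argument, special to two parameters, makes the constant independent of $p$. We also obtain stability for filtered cell complexes (Theorem~\ref{cells}) and, with respect to $d_I^p$ and for every $n$, for free modules (Theorem~\ref{free}). We have not tried to optimize the constants.

The method grows out of Bjerkevik's proof of bottleneck stability for rectangle decomposable and free modules \cite{Bje}. He writes an interleaving as a pair of matrices and orders the summands by the sum $\alpha$ of their coordinates. In this order a product of two submatrices is triangular, its rank gives Hall's condition, and Hall's theorem gives a matching. That argument works at a single scale and controls the longest edge of the matching. We show that a small $\ell^p$-perturbation gives one pair of inverse matrices that is an interleaving at \emph{every} scale, up to an error of controlled rank. We then use $\alpha$ to assign a scale to each violation of Hall's condition, and bound the violations at each scale by the rank of the error. The result, Lemma~\ref{hall}, is the main new ingredient.

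We borrow two further ideas. Comparing the even part of one resolution plus the odd part of the other with the complementary sum is due to Oudot and Scoccola \cite{OS}. Following an adapted basis along a linear path of labels is the method of \cite{ST,BL}.

\section{Presentations, complexes, and matchings}
\label{defs}

Fix a field $k$. We order $\R^n$ coordinatewise and write $z+\delta$ for $z+(\delta,\dots,\delta)$. A \emph{module} is a finitely presented functor from $\R^n$ to $k$-vector spaces. Unless stated otherwise, $1\le p<\infty$.

A \emph{labelled set} is a finite set $X$ with a map to $\R^n$. We use the same letter for an element and its label, although different elements may have the same label. The vector space with basis $X$ is $k^X$. The \emph{free module} $\langle X\rangle$ assigns to $z\in\R^n$ the subspace of $k^X$ spanned by the elements $x\le z$.

\begin{definition}
Let $\delta\ge0$. A matrix $A\colon k^X\to k^Y$ is \textbf{$\delta$-filtered} if $A_{yx}\ne0$ implies $y\le x+\delta$, and \textbf{filtered} if it is $0$-filtered. The \textbf{$\delta$-defect} of an arbitrary matrix $A$ is
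\[
r_\delta(A)=\min\{\rank(A-A')\mid A'\text{ is $\delta$-filtered}\}.
\]
\end{definition}

The filtered matrices are the morphisms $\langle X\rangle\to\langle Y\rangle$. A $\delta$-interleaving of free modules is an invertible matrix $A$ with $r_\delta(A)=r_\delta(A^{-1})=0$. From $AB-A'B'=(A-A')B+A'(B-B')$ we get the first of the inequalities
\begin{equation}\label{subadd}
r_{\delta+\epsilon}(AB)\le r_\delta(A)+r_\epsilon(B),\qquad r_{\delta+\epsilon}(A+B)\le r_\delta(A)+r_\epsilon(B),
\end{equation}
and the second is immediate.

A \emph{presentation} of $M$ is a filtered matrix whose cokernel, as a morphism of free modules, is isomorphic to $M$. A \emph{complex} is a bounded chain complex of free modules with labelled bases. Forgetting the labels gives its \emph{underlying complex} of vector spaces. A complex is \emph{trivial} if it is a direct sum of complexes $k\xrightarrow{1}k$ whose two basis elements have the same label. It is \emph{minimal} if no nonzero entry of its differential joins two equal labels.

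We use two standard facts. By Gaussian elimination, every complex is isomorphic to the direct sum of a minimal and a trivial complex. A homotopy equivalence between minimal complexes is invertible on each block of equal labels, so it is an isomorphism.

\begin{definition}
For a complex $C$, let $\beta_+(C)$ and $\beta_-(C)$ be the labelled bases of the even and odd parts of its minimal summand. These are the \textbf{Betti numbers} of $C$, grouped by parity. The Betti numbers of a module are those of any finite free resolution of it.
\end{definition}

\begin{definition}
For labelled sets $X$ and $Y$, let
\[
W_p(X,Y)=\min_\sigma\Bigl(\sum_{x\in X}\|x-\sigma(x)\|_p^p\Bigr)^{1/p},
\]
where $\sigma$ runs through the bijections $X\to Y$. The value is $\infty$ if there are none. The \textbf{signed $p$-Wasserstein dissimilarity} of two complexes, or of two modules, is
\[
\SW_p(C,D)=W_p\bigl(\beta_+(C)\sqcup\beta_-(D),\ \beta_-(C)\sqcup\beta_+(D)\bigr).
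\]
\end{definition}

A \emph{relabelling} of a presentation or complex changes the labels and keeps the matrices, which must be filtered both before and after. Its \emph{displacement} is the list of the changes in all coordinates of all labels. Its \emph{cost} is the $\ell^p$-norm of this list.

\begin{definition}
The \textbf{$p$-presentation distance} $d_I^p(M,N)$ is the infimum of the total costs of finite sequences that lead from a presentation of $M$ to a presentation of $N$. Each step is either a relabelling or, at no cost, a change to another presentation of the same module.

Similarly, $d^p(C,D)$ is the infimum of the total costs of finite sequences of complexes from $C$ to $D$. Each step is either a relabelling or, at no cost, a homotopy equivalence.
\end{definition}

For $p=\infty$, sums are replaced by maxima. In that case $d_I^\infty$ is the interleaving distance \cite{BL}, and $\SW_\infty(M,N)\le\max(2,n^2-1)\,d_I^\infty(M,N)$ by \cite{OS}. We quote this only for the case $p=\infty$ of the first theorem in the introduction.

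The proof of \eqref{problem} for $p=1$ in \cite{OS} uses that $\SW_1$ satisfies the triangle inequality and is unaffected by adding the same point with both signs. For $p>1$ both properties fail. For instance, the cost of matching $0$ to $1$ in $\R$ drops from $1$ to $m^{1/p-1}$ when the points $1/m,\dots,(m-1)/m$ are added to both sides. So we can neither use non-minimal resolutions nor estimate $\SW_p$ one step at a time.

Finally, we will use the Bruhat decomposition in the following form: any two complete flags in a finite dimensional vector space have a common adapted basis.

\section{Filtered cell complexes}

Before proving the main results, we explain what they say about data. A \emph{filtration} $f$ of a finite cell complex labels each cell by a point of $\R^n$ so that the cellular boundary matrices are filtered. This gives a complex $C(f)$ with homology modules $H_i(f)$. For two filtrations $f$ and $g$ of the same cell complex, $\|f-g\|_p$ is the cost of the relabelling from $C(f)$ to $C(g)$.

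\begin{theorem}\label{cells}
For all $n$ and $p$ we have $\SW_p(C(f),C(g))\le 2^{12}n\|f-g\|_p$. If $n\le2$, then also $\SW_p(H_i(f),H_i(g))\le512\|f-g\|_p$ for every $i$.
\end{theorem}

The first inequality does not follow by matching each cell to itself, because different cells cancel when $C(f)$ and $C(g)$ are made minimal. It is a case of Theorem~\ref{main}(b). The second follows from Theorem~\ref{two} and part (b) of the next lemma. The lemma is essentially contained in \cite{BL,OS}, and we include a proof in our notation.

\begin{lemma}\label{kernel}
Let $n\le2$.
\begin{itemize}
\item[(a)] If $C$ and $D$ are finite free resolutions of $M$ and $N$, then $d^p(C,D)\le2^{1/p}d_I^p(M,N)$.
\item[(b)] $d_I^p(H_i(f),H_i(g))\le\|f-g\|_p$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $P\colon k^X\to k^Y$ be a matrix that is filtered for two labellings, and let $U$ be its kernel as a linear map. Interpolate linearly between the labellings; $P$ stays filtered. Cut the path into finitely many closed pieces such that, on each piece and for each $l\le n$, one total order of $X$ is compatible with the $l$th coordinates throughout. The costs of the pieces add up to the cost of the whole relabelling.

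Fix a piece. For $0\neq u\in k^X$, let $\tau_l(u)$ be the largest element of $\supp u$ in the $l$th order. The orders induce at most two complete flags in $U$, so $U$ has a basis $B$ on which each $\tau_l$ is injective. Give $b\in B$ the label whose $l$th coordinate is that of $\tau_l(b)$. A combination of elements of $B$ lies in $\langle X\rangle_z$ if and only if every element used has label at most $z$. Hence $\langle B\rangle$ is the kernel of $\langle X\rangle\to\langle Y\rangle$ throughout the piece. Since the $\tau_l$ are injective, relabelling $B$ along the piece costs no more than relabelling $X$.

For (a), let $P$ be a presentation. Along each piece, $k^B\to k^X\to k^Y$ is a free resolution with fixed matrices, and its relabelling costs at most $2^{1/p}$ times that of $P$. Resolutions of isomorphic modules are homotopy equivalent, so the pieces can be joined at no cost.

For (b), let $P$ be the boundary matrix on the $i$-cells. Along each piece, the boundary map from the $(i+1)$-cells to $k^B$ is a fixed matrix that presents the $i$th homology module. Its relabelling costs no more than that of the cell complex.
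\end{proof}

\section{Wasserstein stability}

\subsection{Complexes of free modules}

For $p>1$, put $\gamma_p=(1-2^{1-p})^{-1}$. Note that $\gamma_p\le 2p/(p-1)$.

\begin{theorem}\label{main}
Let $C$ and $D$ be complexes of free $n$-parameter modules.
\begin{itemize}
\item[(a)] If $1<p<\infty$, then $\SW_p(C,D)\le224\,n\,(16\gamma_p)^{1/p}\,d^p(C,D)$.
\item[(b)] If $1\le p<\infty$ and $D$ is obtained from $C$ by a single relabelling of cost $c$, then $\SW_p(C,D)\le2^{12}nc$.
\end{itemize}
\end{theorem}

The proof has three parts. Lemma~\ref{grid} bounds the defects of the linear map obtained by following a sequence of relabellings. Lemma~\ref{cone} removes the trivial summands, and leaves an invertible matrix between the two labelled sets that we want to match. Lemma~\ref{hall} turns the defects of this matrix into a matching.

For the first part, consider a sequence $k^{X_0}\to\dots\to k^{X_m}$. Each arrow is either a filtered matrix or the identity matrix between two labellings of one set. In the second case, let $v^i$ be the displacement of the $i$th arrow and let $c_i=\|v^i\|_p$. In the first case, let $v^i$ be empty and $c_i=0$. Put $c=\sum_ic_i$ and
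\[
\nu(\delta)=\frac1\delta\sum_{i=1}^m\ \sum_{v\in v^i}\Bigl(|v|-\frac{\delta c_i}{c}\Bigr)_+\qquad(\delta>0),
\]
with $\nu=0$ if $c=0$. Thus a share $c_i/c$ of the tolerance $\delta$ is allotted to step $i$, and $\nu$ measures the movement in excess of it. The proof below combines the familiar device of a randomly shifted grid \cite{HM} with the computation in Marcinkiewicz's interpolation theorem.

\begin{lemma}\label{grid}
The composite $\Phi\colon k^{X_0}\to k^{X_m}$ satisfies $r_{2\delta}(\Phi)\le\nu(\delta)$ for all $\delta>0$. If $p>1$, then
\[
\sum_{j\in\Z}2^{jp}\nu(2^j)\le\gamma_pc^p.
\]
\end{lemma}

\begin{proof}
If $c=0$, then $\Phi$ is filtered, so assume $c>0$. Let $t_i=\delta(c_1+\dots+c_i)/c$, and choose $\theta$ uniformly at random in $[0,\delta)$. Define order-preserving maps $\kappa_i\colon\R^n\to\Z^n$ by
\[
\kappa_i(z)_l=\bigl\lfloor(z_l-t_i+\theta)/\delta\bigr\rfloor.
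\]
If step $i$ changes the label of a basis element from $z$ to $z'$, call the element \emph{bad} at step $i$ when $\kappa_i(z')\nleq\kappa_{i-1}(z)$. The probability that the inequality fails in coordinate $l$ is at most $(z'_l-z_l-\delta c_i/c)_+/\delta$. Hence we can fix $\theta$ so that the total number of bad elements, counted over all steps, is at most $\nu(\delta)$.

At each relabelling, replace the identity matrix by the diagonal projection that kills the bad elements. Let $\Phi'$ be the new composite. By telescoping, $\rank(\Phi-\Phi')\le\nu(\delta)$. In the new sequence, every nonzero entry from $z\in X_{i-1}$ to $z'\in X_i$ satisfies $\kappa_i(z')\le\kappa_{i-1}(z)$. For the filtered arrows this holds because $t_i=t_{i-1}$. So $\Phi'_{yx}\ne0$ implies $\kappa_m(y)\le\kappa_0(x)$. As $t_0=0$ and $t_m=\delta$, this gives $y\le x+2\delta$.

For the second claim, let $c_i>0$. An entry $v$ of $v^i$ contributes at most
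\[
|v|\sum_{2^j<|v|c/c_i}2^{j(p-1)}\le\gamma_p|v|^p(c/c_i)^{p-1}
\]
to the sum. Adding over $v\in v^i$ gives $\gamma_pc_ic^{p-1}$, and adding over $i$ gives $\gamma_pc^p$.
\end{proof}

\begin{lemma}\label{cone}
Let $C$ and $D$ be minimal complexes, let $T$ and $T'$ be trivial complexes, and let $\Phi\colon C\oplus T\to D\oplus T'$ be an isomorphism of the underlying complexes. Put
\[
X=\beta_+(C)\sqcup\beta_-(D),\qquad Y=\beta_-(C)\sqcup\beta_+(D).
\]
There is an invertible matrix $A\colon k^X\to k^Y$ such that, for all $\delta\ge0$,
\[
r_{8\delta}(A)+r_{8\delta}(A^{-1})\le16\max\{r_\delta(\Phi),r_\delta(\Phi^{-1})\}.
\]
The inequality also holds, with the same $A$, if all labels are replaced by their $l$th coordinates, for any fixed $l$.
\end{lemma}

\begin{proof}
Let $\iota$ and $\pi$ be the inclusion and projection of $C$ in $C\oplus T$. Let $H$ be the obvious contraction of $T$, extended by zero on $C$. These matrices are filtered, and
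\[
1-\iota\pi=dH+Hd,\qquad H\iota=0,\qquad\pi H=0.
\]
Define $\iota'$, $\pi'$ and $H'$ in the same way for $D\oplus T'$.

We work with the underlying complexes. Let $\widetilde E=(C\oplus T)\oplus(D\oplus T')$ and $E=C\oplus D$ be the mapping cones of $\Phi$ and $\pi'\Phi\iota$. The degree of the first summand is raised by one, and the differentials are
\[
\widetilde\partial(a,b)=(-da,\ \Phi a+db),\qquad\partial(a,b)=(-da,\ \pi'\Phi\iota a+db).
\]
The odd part of $E$ is $k^X$ and the even part is $k^Y$. Define $e\colon E\to\widetilde E$, $q\colon\widetilde E\to E$ and $S\colon\widetilde E\to\widetilde E$ by
\[
e(a,b)=(\iota a,\ \iota'b-H'\Phi\iota a),\qquad q(a,b)=(\pi a,\ \pi'b+\pi'\Phi Ha),\qquad S(a,b)=(\Phi^{-1}b,\ 0).
\]
The identities above give $\widetilde\partial e=e\partial$, $q\widetilde\partial=\partial q$, $qe=1$ and $\widetilde\partial S+S\widetilde\partial=1$. Hence $s=qSe$ has degree one and satisfies $\partial s+s\partial=1$.

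It follows that $\partial s\partial=\partial$ and $\partial s^2=s^2\partial$. So $s'=s\partial s$ satisfies $\partial s'+s'\partial=1$ and $s'^2=0$, and therefore $(\partial+s')^2=1$. The operator $\partial+s'$ reverses parity. Let $A\colon k^X\to k^Y$ be one of its two blocks; the other is $A^{-1}$.

Fix $\delta$, and let $r$ be the maximum in the statement. Say that a matrix has \emph{weight} $m$ if its $m\delta$-defect is at most $mr$. Filtered matrices have weight $0$, and $\Phi^{\pm1}$ have weight $1$. By \eqref{subadd}, weights add under sums and products. So $\partial$, $e$, $q$ and $S$ have weight $1$, $s$ has weight $3$, $s'$ has weight $7$, and $\partial+s'$ has weight $8$. Its blocks also have weight $8$, which proves the inequality. The formula for $A$ does not involve the labels, and a filtered matrix is filtered in each coordinate. This gives the last claim.
\end{proof}

\begin{lemma}\label{hall}
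Let $X$ and $Y$ be sets labelled in $\R^n$, and let $A\colon k^X\to k^Y$ be invertible. Then
\[
W_p(X,Y)^p\le\sum_{j\in\Z}(14n\,2^j)^p\bigl(r_{2^j}(A)+r_{2^j}(A^{-1})\bigr).
\]
\end{lemma}

We first deduce the theorem, and then prove Lemma~\ref{hall}.

\begin{proof}[Proof of Theorem \ref{main}]
(a) We may assume that $C$ and $D$ are minimal. Let $C=C^0,\dots,C^m=D$ be a sequence as in the definition of $d^p$, with total cost $c$. If step $i$ is a homotopy equivalence, there are trivial complexes $T_i$ and $T_i'$ with $C^{i-1}\oplus T_i\cong C^i\oplus T_i'$. If it is a relabelling, let $T_i=T_i'=0$. Replace $C^i$ by
\[
C^i\oplus T_1'\oplus\dots\oplus T_i'\oplus T_{i+1}\oplus\dots\oplus T_m.
\]
We obtain a sequence of the same cost from $C\oplus T$ to $D\oplus T'$, with $T$ and $T'$ trivial, in which every step is a relabelling or an isomorphism of complexes. Its composite $\Phi$ is an isomorphism of the underlying complexes.

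Reversing the sequence does not change $\nu$. So Lemma~\ref{grid} gives $r_{2\delta}(\Phi^{\pm1})\le\nu(\delta)$, and the matrix $A$ of Lemma~\ref{cone} satisfies $r_{16\delta}(A)+r_{16\delta}(A^{-1})\le16\nu(\delta)$. By Lemmas~\ref{hall} and~\ref{grid},
\[
\SW_p(C,D)^p\le\sum_{j\in\Z}(14n\,2^{j+4})^p\cdot16\,\nu(2^j)\le(224n)^p\cdot16\gamma_pc^p.
\]
Now take the infimum over all sequences.

(b) Let $\Phi$ be the identity of the common underlying complex, written in bases that split $C$ and $D$ into minimal and trivial summands. Let $v$ be the displacement, and let $\nu'(\delta)$ be the number of entries of $v$ with absolute value greater than $\delta$. Killing the basis elements to which these entries belong shows that $r_\delta(\Phi^{\pm1})\le\nu'(\delta)$. Moreover, $\sum_j2^{jp}\nu'(2^j)\le2\|v\|_p^p=2c^p$. Lemmas~\ref{cone} and~\ref{hall} give $\SW_p(C,D)^p\le(112n)^p\cdot32c^p$, and $112\cdot32<2^{12}$.
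\end{proof}

It would not suffice for Lemma~\ref{hall} to find a good partial matching at each scale separately. For $X=\{0,\dots,m-1\}$ and $Y=\{1,\dots,m\}$ in $\R$, all but one point of $X$ can be matched at distance $0$, and all points can be matched at distance $1$. Nevertheless, $W_p(X,Y)=m^{1/p}$. We therefore use the weighted form of Hall's theorem. It expresses the optimal cost as a sum of violations of Hall's condition along a nested family of sets, and our task is to show that different members of the family need independent parts of the defect.

\begin{proof}[Proof of Lemma \ref{hall}]
By Egerv\'ary's duality theorem for the assignment problem \cite[Chapter 17]{Sch}, there are functions $\varphi\colon X\to\R$ and $\psi\colon Y\to\R$ such that
\begin{equation}\label{dual}
\varphi(x)-\psi(y)\le\|x-y\|_p^p\le\|x-y\|_1^p\quad\text{for all }x\in X,\ y\in Y,
\end{equation}
and $W_p(X,Y)^p=\sum_x\varphi(x)-\sum_y\psi(y)$. For $t\in\R$, put
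\[
I_t=\{x\in X\mid\varphi(x)>t\},\qquad J_t=\{y\in Y\mid\psi(y)\le t\}.
\]
Let $Z=X\sqcup Y$; we call $X$ and $Y$ its two \emph{sides}. Let $\Gamma=\{(u,Au)\mid u\in k^X\}\subset k^Z$ be the graph of $A$, and let $\Gamma_t$ be the subspace of the vectors in $\Gamma$ that are supported on $I_t\cup J_t$. It is isomorphic to the kernel of a linear map $k^{I_t}\to k^{Y\setminus J_t}$. As $|X|=|Y|$, we get
\begin{equation}\label{layers}
W_p(X,Y)^p=\int_\R\bigl(|I_t|-|Y\setminus J_t|\bigr)\,dt\le\int_\R\dim\Gamma_t\,dt.
\end{equation}
The space $\Gamma_t$ is piecewise constant in $t$. It vanishes for large $|t|$, when $I_t$ or $J_t$ is empty.

For each $\delta=2^j$, choose $\delta$-filtered matrices $A_\delta$ and $B_\delta$ that attain the $\delta$-defects of $A$ and $A^{-1}$. Define $\Delta_\delta\colon k^Z\to k^Z$ by
\[
\Delta_\delta(u,v)=(u-B_\delta v,\ v-A_\delta u).
\]
On $\Gamma$, this equals $\bigl((A^{-1}-B_\delta)v,\ (A-A_\delta)u\bigr)$. Hence
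\begin{equation}\label{rank}
\dim\Delta_\delta(\Gamma)\le r_\delta(A)+r_\delta(A^{-1}).
\end{equation}
Since $A_\delta$ and $B_\delta$ are $\delta$-filtered, the following holds for all $w\in k^Z$ and $z\in Z$:
\begin{equation}\label{partner}
\text{if $(\Delta_\delta w)(z)\ne w(z)$, then $z\le z'+\delta$ for some $z'\in\supp w$ on the side opposite to $z$.}
\end{equation}

As in \cite{Bje}, let $\alpha(z)$ be the sum of the coordinates of $z$. Its role is to turn a one-sided estimate into a two-sided one:
\begin{equation}\label{alpha}
\text{if $z\le z'+\epsilon$ and $\alpha(z')\le\alpha(z)+h$, with $\epsilon\geq 0$, then $\|z'-z\|_1\le h+2n\epsilon$.}
\end{equation}
Indeed, $\|z'-z\|_1$ is $\alpha(z')-\alpha(z)$ plus twice the sum of the negative parts of the coordinates of $z'-z$.

Order $Z$ totally so that $\alpha$ is nondecreasing. The \emph{top} of a nonzero vector is the largest element of its support. A \emph{pivot} of $\Gamma_t$ is the top of some nonzero vector in $\Gamma_t$. By row reduction, $\Gamma_t$ has exactly $\dim\Gamma_t$ pivots. Call a vector $w\in\Gamma$ with top $z$ \emph{$\delta$-regular} if $\Delta_\delta w$ vanishes at all $y\in Z$ with $\alpha(y)\ge\alpha(z)-n\delta$.

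For large $\delta$, every nonzero vector in $\Gamma$ is $\delta$-regular, by \eqref{rank}. For small $\delta$, no vector in $\Gamma_t$ is. To see this, let $w\in\Gamma_t$ be $\delta$-regular with top $z$. By \eqref{partner} and \eqref{alpha}, there is a $z'\in\supp w$ on the opposite side with $\|z-z'\|_1\le2n\delta$. One of $z,z'$ is in $I_t$ and the other is in $J_t$, so their labels differ by \eqref{dual}. This is impossible if $2n\delta$ is smaller than every nonzero distance between labels.

We can therefore define the \emph{scale} of a pivot $z$ of $\Gamma_t$ to be the least integer $j$ such that $\Gamma_t$ contains a $2^{j+1}$-regular vector with top $z$. Let $m_j(t)$ be the number of pivots of $\Gamma_t$ of scale $j$. Then $\dim\Gamma_t=\sum_jm_j(t)$. Fix $j$, and put $\delta=2^j$ and $\ell=(14n\delta)^p$. We claim that
\begin{equation}\label{claim}
\sum_{t\in\theta+\ell\Z}m_j(t)\le\dim\Delta_\delta(\Gamma)\qquad\text{for every }\theta\in\R.
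\end{equation}
Integrating \eqref{claim} over $\theta\in[0,\ell)$ gives $\int m_j(t)\,dt\le\ell\dim\Delta_\delta(\Gamma)$. Summing over $j$ and using \eqref{layers} and \eqref{rank} then proves the lemma.

It remains to prove \eqref{claim}. For each $t\in\theta+\ell\Z$ and each pivot $z$ of $\Gamma_t$ of scale $j$, choose a $2\delta$-regular vector $w_{t,z}\in\Gamma_t$ with top $z$. We show that the vectors $\Delta_\delta w_{t,z}$ are linearly independent.

Suppose that $\sum\lambda_{t,z}\Delta_\delta w_{t,z}=0$ is a nontrivial relation, and put $w_t=\sum_z\lambda_{t,z}w_{t,z}\in\Gamma_t$. Among the pairs with nonzero coefficient, choose $(t_0,z_0)$ with $z_0$ as large as possible, and let $a=\alpha(z_0)$. Then $w_{t_0}$ has top $z_0$. For every $t$, we have $\alpha\le a$ on $\supp w_t$. Moreover, $\Delta_{2\delta}w_t$ vanishes wherever $\alpha\ge a-2n\delta$, because this holds for each $w_{t,z}$ that occurs in $w_t$.

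Let $y\in Z$ satisfy $\alpha(y)\ge a-n\delta$, and suppose that $(\Delta_\delta w_t)(y)\ne0$. Either $y\in\supp w_t$, or \eqref{partner} applies. In both cases there is a $z_1\in\supp w_t$ with $y\le z_1+\delta$. Then $\alpha(z_1)\ge a-2n\delta$, so $(\Delta_{2\delta}w_t)(z_1)=0\ne w_t(z_1)$. By \eqref{partner}, there is a $z_2\in\supp w_t$ on the side opposite to $z_1$ with $z_1\le z_2+2\delta$. For $i=1,2$ we have
\[
y\le z_i+3\delta\qquad\text{and}\qquad\alpha(z_i)\le a\le\alpha(y)+n\delta,
\]
so $\|z_i-y\|_1\le7n\delta$ by \eqref{alpha}. Thus both $I_t$ and $J_t$ contain a point within $\ell^1$-distance $7n\delta$ of $y$.

For a given $y$, this cannot happen for two values $t>t'$ in $\theta+\ell\Z$. Otherwise there would be $x\in I_t$ and $y'\in J_{t'}$ with $\|x-y'\|_1\le14n\delta$, and \eqref{dual} would give
\[
\ell\le t-t'<\varphi(x)-\psi(y')\le(14n\delta)^p=\ell.
\]
So at each $y$ with $\alpha(y)\ge a-n\delta$, at most one term of $\sum_t\Delta_\delta w_t$ is nonzero. The sum is zero, so every term vanishes there. In particular, $w_{t_0}$ is a $2^j$-regular vector in $\Gamma_{t_0}$ with top $z_0$. This contradicts the assumption that $z_0$ has scale $j$ as a pivot of $\Gamma_{t_0}$.
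\end{proof}

\subsection{Two parameters}

Theorem~\ref{main}(a) and Lemma~\ref{kernel}(a) prove \eqref{problem} for $n\le2$ and $1<p<\infty$, with a constant that grows as $p\to1$. We now remove this dependence on $p$.

\begin{theorem}\label{two}
Let $n\le2$ and $1\le p<\infty$. Then $\SW_p(C,D)\le256\,d^p(C,D)$ for all complexes $C$ and $D$, and $\SW_p(M,N)\le512\,d_I^p(M,N)$ for all modules $M$ and $N$.
\end{theorem}

The point is that two coordinates can be treated one at a time. A basis of a vector space $V$ with labels in $\R$ defines a \emph{filtration} $F$, where $F_s$ is spanned by the basis elements with label at most $s$. Any two filtrations $F$ and $G$ of $V$ come from two labellings of a common basis. Let $\mu(F,G)$ be the resulting multiset of pairs of labels. It is determined by the dimensions of the spaces $F_s\cap G_t$, so it does not depend on the basis. Put
\[
\rho(F,G)=\Bigl(\sum_{(s,t)\in\mu(F,G)}|s-t|^p\Bigr)^{1/p}.
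\]
The triangle inequality for $\rho$ is a known non-Archimedean form of Lidskii's inequality; see for instance \cite{BE}. It also follows from the next lemma and Minkowski's inequality.

\begin{lemma}\label{flags}
For filtrations $F$, $F'$ and $G$ of $V$, there is a bijection $\mu(F,G)\to\mu(F',G)$ that preserves second coordinates and has $\ell^p$-cost at most $\rho(F,F')$.
\end{lemma}

\begin{proof}
Choose a common basis for $F$ and $F'$, and interpolate its labels linearly to get filtrations $F^\lambda$ for $0\le\lambda\le1$. Cut $[0,1]$ into finitely many closed intervals, on each of which one total order of the basis is compatible with the labels. On such an interval $[\lambda,\lambda']$, the complete flag defined by this order refines all the filtrations in the path. Choose a basis adapted to this flag and to $G$. Its $G$-labels stay fixed, and its other labels move exactly as those of the original basis do. This gives a bijection $\mu(F^\lambda,G)\to\mu(F^{\lambda'},G)$ of cost $(\lambda'-\lambda)\rho(F,F')$. Compose these bijections and apply Minkowski's inequality.
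\end{proof}

Let $A\colon k^X\to k^Y$ be invertible, with $X$ and $Y$ labelled in $\R$. Let $F$ be the filtration of $k^X$, and let $G$ be the pullback along $A$ of the filtration of $k^Y$. We write $\rho(A)=\rho(F,G)$.

\begin{lemma}\label{integral}
We have $\rho(A)^p=\int_0^\infty\bigl(r_\delta(A)+r_\delta(A^{-1})\bigr)\,p\delta^{p-1}\,d\delta$.
\end{lemma}

\begin{proof}
By symmetry, it is enough to show that $r_\delta(A)$ is the number of pairs $(s,t)\in\mu(F,G)$ with $t-s>\delta$. Changing to other bases for the same filtrations does not change $r_\delta(A)$, so we may assume that $A$ is the identity matrix. Let $U$ be the span of the basis elements with $t-s>\delta$. Killing these elements gives a $\delta$-filtered matrix, so $r_\delta(A)\le\dim U$.

Conversely, suppose that $A'$ is $\delta$-filtered and $\rank(A-A')<\dim U$. Then $Au=A'u$ for some nonzero $u\in U$. Hence the largest $G$-label in $\supp u$ exceeds the largest $F$-label by at most $\delta$. This contradicts the definition of $U$.
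\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
We may assume $n=2$, by adding a zero coordinate if necessary. Given a sequence from $C$ to $D$ of total cost $c$, construct $\Phi$ and $A\colon k^X\to k^Y$ as in the proof of Theorem~\ref{main}(a). Write $\rho_l$ for $\rho$ computed from the $l$th coordinates of the labels. An isomorphism of complexes has $\rho_l=0$, and a relabelling has $\rho_l$ at most its cost. By the triangle inequality, $\rho_l(\Phi)\le c$. Lemma~\ref{integral} and the last claim of Lemma~\ref{cone} give
\[
\rho_l(A)^p\le16\cdot8^p\,\rho_l(\Phi)^p,\qquad\text{so}\qquad\rho_l(A)\le128c.
\]
Let $F_1,F_2$ be the two coordinate filtrations of $k^X$, and let $G_1,G_2$ be the pullbacks of those of $k^Y$. Then $X=\mu(F_1,F_2)$ and $Y=\mu(G_1,G_2)$ as multisets. We apply Lemma~\ref{flags} twice, passing through $\mu(G_1,F_2)$. Since the unsigned distance $W_p$ satisfies the triangle inequality,
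\[
\SW_p(C,D)=W_p(X,Y)\le\rho_1(A)+\rho_2(A)\le256c.
\]
This proves the claim for complexes. The claim for modules follows from Lemma~\ref{kernel}(a).
\end{proof}

\subsection{Free modules}

Free modules are stable with respect to the presentation distance for every $n$, even though the sequences defining that distance may pass through arbitrary modules. The next theorem is an $\ell^p$-version of the bottleneck bound for free modules in \cite{Bje}.

\begin{theorem}\label{free}
Let $1<p<\infty$, and let $X$ and $Y$ be sets labelled in $\R^n$. Then
\[
W_p(X,Y)\le28\,n\,(2\gamma_p)^{1/p}\,d_I^p(\langle X\rangle,\langle Y\rangle).
\]
\end{theorem}

\begin{proof}
Take a sequence of presentations from $\langle X\rangle$ to $\langle Y\rangle$ of total cost $c$. We may assume that the first and last have generators $X$ and $Y$ and no relations. At each change of presentation, lift an isomorphism between the presented modules, and also its inverse, to filtered matrices between the spaces of generators. At each relabelling, use the identity matrix on the generators. Let $A\colon k^X\to k^Y$ and $B\colon k^Y\to k^X$ be the composites in the two directions.

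The cokernel of a presentation matrix, regarded as a linear map, is the value of the presented module at any sufficiently large point. At each step, our two matrices induce mutually inverse isomorphisms on these cokernels. There are no relations at either end, so $B=A^{-1}$.

Apply Lemma~\ref{grid} to the sequence of spaces of generators, whose total cost is at most $c$. It gives $r_{2\delta}(A^{\pm1})\le\nu(\delta)$. By Lemma~\ref{hall},
\[
W_p(X,Y)^p\le\sum_{j\in\Z}(14n\,2^{j+1})^p\cdot2\nu(2^j)\le(28n)^p\cdot2\gamma_pc^p.\qedhere
\]
\end{proof}

\section{Counterexamples to stronger statements}

We first show that \eqref{problem} fails whenever $n\ge3$ and $p<\infty$. This completes the proof of the first theorem in the introduction.

\begin{example}\label{three}
Let $m\ge1$. Let $Q$ be the $2$-parameter module with one generator at $(0,0)$ and relations killing it at $(i,m-i)$ for $0\le i\le m$. Its minimal resolution has second syzygies at $(i+1,m-i)$ for $0\le i<m$. So the Betti numbers of $Q$ form a set $\Omega$ of $2m+2$ distinct integer points.

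For $s=1,2$, let $M_s$ be the $3$-parameter module with one generator at the origin and relations killing it at $(s,0,0)$ and at $(0,i,m-i)$ for $0\le i\le m$. The two presentations differ by moving one label one unit, so $d_I^p(M_1,M_2)\le1$.

The module $M_s$ is the external tensor product of $Q$ and the interval module on $[0,s)$. The tensor product of their minimal resolutions is a minimal resolution of $M_s$. Its labels are $(0,\omega)$ and $(s,\omega)$ for $\omega\in\Omega$. Each of the $2m+2$ points $(1,\omega)$ therefore occurs exactly once among the Betti numbers of $M_1$ and $M_2$ together. All labels are integer points, so a signed matching has at least $m+1$ pairs at distance at least $1$. Hence
\[
\SW_p(M_1,M_2)\ge(m+1)^{1/p},
\]
which is unbounded in $m$. For $n>3$, append zeros to all labels.
\end{example}

The second inequality in Theorem~\ref{cells} also fails for $n\ge3$. Take a graph with two vertices, both labelled by the origin, and $m+2$ edges between them, labelled by the relations of $M_s$. Its zeroth homology is the direct sum of $M_s$ and a free module generated at the origin, and the same count applies.

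For $p=1$, only the signed sum of the Betti numbers matters, and this sum is determined by the Hilbert function. For $p>1$, one may not cancel coinciding points of opposite parity before matching. Oudot and Scoccola \cite{OS} observed this for $p=\infty$, and the same phenomenon occurs for finite $p$.

\begin{example}
Let $n=1$, and let $M$ be the direct sum of the interval modules on $[i,i+1)$ for $0\le i<m$. Moving each relation to its generator shows that $d_I^p(M,0)\le m^{1/p}$. We have $\beta_+(M)=\{0,\dots,m-1\}$ and $\beta_-(M)=\{1,\dots,m\}$. After cancellation only $0$ and $m$ remain, and matching them costs $m$. The ratio $m^{1-1/p}$ is unbounded for $p>1$.
\end{example}

\section{Relation to computing the presentation distance}

For two parameters, the Betti numbers can be computed from a presentation in polynomial time \cite{LW}, and computing $\SW_p$ from them is an assignment problem. Theorem~\ref{two} thus gives an efficiently computable lower bound for $d_I^p$ for every finite $p$. By contrast, computing $d_I^\infty$ itself is NP-hard \cite{BBK}. There is no matching upper bound, since the Betti numbers do not determine a module.

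Two quantitative questions remain open. Our constants are large, and we do not know their optimal values even for $n=p=2$. For $n\ge3$, we also do not know whether the constants in Theorems~\ref{main}(a) and~\ref{free} can be kept bounded as $p\to1$. In our proof the growth comes from the sum over scales in Lemma~\ref{grid}; Lemma~\ref{hall} itself is uniform in $p$.

\end{document}
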